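\documentclass[a4paper]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[UKenglish]{babel}
\usepackage[T1]{fontenc}
\usepackage{enumerate}
\usepackage{hyperref}

\let\eps\varepsilon
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}^{d-1}}
\newcommand{\leb}{\mathcal{L}}
\newcommand{\lip}{\operatorname{Lip}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\inorm}[1]{\left\|#1\right\|_\infty}
\newcommand{\sk}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\numberwithin{equation}{section}

\title{A short proof of the typical~differentiability dichotomy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

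\begin{abstract}
Dymond and Maleva proved that a typical $1$-Lipschitz function is
differentiable somewhere in a given analytic subset of $(0,1)^d$, unless that
set lies in a countable union of closed purely unrectifiable sets. In the
latter case a typical function has no directional derivative at any point of
the set. We give a short, self-contained proof of both statements at full
strength. It needs no limit curve, no covering theorem for analytic sets and
no theory of uniformly purely unrectifiable sets.
\end{abstract}

\section{Introduction}

By Rademacher's Theorem, a Lipschitz function on $\R^d$ can fail to be
differentiable only on a Lebesgue null set. On the line, such failure is
possible throughout any prescribed null set~\cite{Z}. For $d\ge2$ this is no
longer so: Preiss~\cite{P} found null sets which contain a differentiability
point of each real-valued Lipschitz function.

The corresponding question for a typical function, in the sense of Baire
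category, has a complete answer for analytic sets. It is due to Preiss and
Ti\v{s}er~\cite{PT} for $d=1$ and to Dymond and Maleva~\cite{DM} in general.
Merlo~\cite{M} proved a related theorem on directional derivatives of mappings
into $\R^m$, $m\ge d$. The proof in~\cite{DM} rests on two long
constructions. One produces a Lipschitz curve which meets the given set in a
special way, and the other finds a point of differentiability on that curve.
The purpose of this paper is to replace both by one short induction. We also
give a direct proof of the non-differentiability half of the theorem. The
results are stated in Section~\ref{sec:main}, and the ideas taken from earlier
work are identified in Section~\ref{sec:comparison}.

Let us fix the terminology. Throughout, $d\ge1$, $Q=[0,1]^d$, $\norm{\cdot}$
is the Euclidean norm and $\leb$ is Lebesgue measure on $\R$. We write
$X=\lip_1(Q)$ for the complete metric space of $1$-Lipschitz functions
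$Q\to\R$ with the supremum distance. A property holds for a \emph{typical}
$f\in X$ if it holds on a residual subset of $X$. We extend each $f\in X$ to
$\R^d$ by composing it with the nearest point projection onto $Q$; this changes
neither Lipschitz constants nor supremum distances. Mollification shows that
the functions which are $C^1$ on $(0,1)^d$ are dense in $X$. A set is
\emph{analytic} if it is a continuous image of a complete separable metric
space.

\begin{defn}
A set $P\subseteq\R^d$ is \emph{purely unrectifiable} if
$\leb(\gamma^{-1}(P))=0$ whenever $\gamma\colon[0,1]\to\R^d$ is Lipschitz and
$\norm{\gamma'}$ is bounded away from zero almost everywhere. A set is
\emph{coverable} if it lies in a countable union of closed purely
unrectifiable sets or, equivalently, in a purely unrectifiable $F_\sigma$ set.
\end{defn}

\section{Main Results}\label{sec:main}

\subsection{Statement of the dichotomy}

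The following combines Theorems~2.1 and~2.2 and Corollary~2.3 of~\cite{DM}.

\begin{theorem}[Dymond and Maleva]\label{thm:dich}
Let $A\subseteq(0,1)^d$ be analytic.
\begin{enumerate}[(a)]
\item A typical $f\in X$ is differentiable at some point of $A$ if and only if
$A$ is not coverable.
\item A typical $f\in X$ is differentiable at no point of $A$ if and only if
$A$ is coverable.
\end{enumerate}
In particular, exactly one of these two typical behaviours occurs in $A$.
\end{theorem}

Two residual subsets of $X$ always intersect, so the two behaviours exclude
each other and only the `if' parts need proof. We prove them in the sharper
forms of~\cite[Theorems~2.5 and~2.7]{DM}.

\begin{theorem}\label{thm:diff}
Let $A\subseteq(0,1)^d$ be analytic and not coverable. Then for a typical
$f\in X$ there is $x\in A$ at which $f$ is differentiable and
$\norm{\nabla f(x)}=1$.
\end{theorem}

For $v\in\Sph$, the \emph{derived set} $\mathcal Df(x,v)$ consists of the
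cluster values of $(f(x+tv)-f(x))/t$ as $t\searrow0$. For $f\in X$ it is a
closed subset of $[-1,1]$.

\begin{theorem}\label{thm:nondiff}
Let $A\subseteq(0,1)^d$ be any coverable set. Then a typical $f\in X$ satisfies
$\mathcal Df(x,v)=[-1,1]$ for all $x\in A$ and all $v\in\Sph$. In particular,
it has no directional derivative at any point of $A$.
\end{theorem}

\subsection{Strategy of the proof}

A $1$-Lipschitz function has gradient $e\in\Sph$ at $x$ as soon as its slope
over the chord $[x-se,x+se]$ tends to $1$ as $s\searrow0$. This condition
involves all small scales, whereas an open subset of $X$ gives no control of
very small scales at a fixed point. It does give such control at a point which
is allowed to depend on the function. Indeed, suppose that a closed set $F$
fills most of a short, almost straight arc, and that $f$ has slope close to $1$
over a single chord approximating the arc. By the maximal inequality, $f$ then
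has slope close to $1$ at \emph{all} smaller scales at \emph{some} point of $F$
(Lemma~\ref{lem:key}).

We use this in a Banach--Mazur game. In each round Player~II forces the slope
over one chord to be close to $1$. After the opponent's reply, she picks a
smooth function from it. The good points of this function form an open set
meeting $F$. Inside that open set she finds a new arc of almost the same
direction, and she raises the slope over its chord to $1$ by taking the minimum
with a cone. The old arc is then discarded. Sections~\ref{sec:slopes}
and~\ref{sec:game} carry this out. Section~\ref{sec:nondiff} proves
Theorem~\ref{thm:nondiff}.

\subsection{Classical tools}

Besides the theorems of Baire and Arzel\`a--Ascoli and Lebesgue's
differentiation theory on the line, we use three textbook results.

\begin{enumerate}[(T1)]
\item \emph{The Banach--Mazur game} \cite[Theorem~8.33]{K}. Players~I and~II
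take turns to choose non-empty open subsets
$U_1\supseteq V_1\supseteq U_2\supseteq V_2\supseteq\cdots$ of $X$, the sets
$V_n$ being those of Player~II. If Player~II has a strategy ensuring
$\bigcap_nV_n\subseteq S$, then $S$ is residual.

\item \emph{The maximal inequality} \cite[Theorem~7.4]{R}. For
$\varphi\in L^1(\R)$ let
$M\varphi(t)=\sup_{s>0}\frac1{2s}\int_{t-s}^{t+s}\abs\varphi$. Then
$\leb(\{M\varphi>\lambda\})\le\frac3\lambda\int\abs\varphi$ for all
$\lambda>0$.

\item \emph{$C^1$ approximation} \cite[Section~6.6.1]{EG}. If
$\gamma\colon[0,1]\to\R^d$ is Lipschitz and $\eps>0$, there is a $C^1$ mapping
$\sigma\colon\R\to\R^d$ such that $\sigma=\gamma$ and $\sigma'=\gamma'$ on
$[0,1]$ outside a set of measure less than $\eps$.
\end{enumerate}

\section{Slopes of Lipschitz functions along curves}\label{sec:slopes}

In this section we prove the estimates needed for Theorem~\ref{thm:diff}.

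\begin{defn}\label{def:T}
For a closed set $F\subseteq\R^d$, let $T(F)\subseteq\Sph$ be the set of
vectors $\gamma'(0)$, where $\gamma$ is a unit speed $C^1$ curve, defined on an
open interval around $0$, such that $0$ is a Lebesgue density point of
$\gamma^{-1}(F)$.
\end{defn}

Any such curve has $\gamma(0)\in F$, since $F$ is closed. Clearly
$F'\subseteq F$ implies $T(F')\subseteq T(F)$. We record the standard fact
that pure unrectifiability may be tested on $C^1$ curves.

\begin{lemma}\label{lem:pu}
For a closed set $F\subseteq\R^d$ the following are equivalent:
\begin{enumerate}[(i)]
\item $F$ is purely unrectifiable;
\item $T(F)=\emptyset$;
\item every Lipschitz mapping $\gamma\colon[0,1]\to\R^d$ has $\gamma'=0$
almost everywhere on $\gamma^{-1}(F)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The implications (iii)$\Rightarrow$(i)$\Rightarrow$(ii) are immediate. If (iii)
fails, then (T3) gives a $C^1$ mapping $\sigma$ for which
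$\{t\colon\sigma(t)\in F,\ \sigma'(t)\ne0\}$ has positive measure. So
$\sigma^{-1}(F)$ has positive measure in some compact interval on which
$\sigma'$ does not vanish. Parametrising this arc by length, with the origin at
a density point of the preimage of $F$, we see that (ii) fails.
\end{proof}

\paragraph{Notation.}
For $f\in X$, $x\in\R^d$, $e\in\Sph$ and $r,s>0$ put
\[
\Delta_f(x,e,s)=1-\frac{f(x+se)-f(x-se)}{2s},\qquad
\Delta^*_f(x,e,r)=\sup_{0<s\le r}\Delta_f(x,e,s).
\]
Both quantities lie in $[0,2]$. Directly from the definition, for $f,g\in X$
and $e,e'\in\Sph$,
\begin{equation}\label{eq:stab}
\abs{\Delta_f(x,e,s)-\Delta_g(x,e',s)}\le\norm{e-e'}+\frac{\inorm{f-g}}{s}.
\end{equation}

\begin{lemma}\label{lem:basic}
Let $f\in X$, $x\in(0,1)^d$, $e\in\Sph$ and $r>0$.
\begin{enumerate}[(i)]
\item If $f$ is $C^1$ on $(0,1)^d$, then $\Delta_f^*(\cdot,e,r)$ is continuous
on $(0,1)^d$.
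\item If $x\pm re\in Q$, then there is $g\in X$ with $\Delta_g(x,e,r)=0$ and
$\inorm{g-f}\le2r\Delta_f(x,e,r)$.
\item If $\Delta_f(x,e,s)\to0$ as $s\searrow0$, then $f$ is differentiable at
$x$ and $\nabla f(x)=e$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By the Mean Value Theorem, $(y,s)\mapsto\Delta_f(y,e,s)$ extends
continuously to $(0,1)^d\times[0,r]$, with value $1-\sk{\nabla f(y)}{e}$ at
$s=0$. Its maximum over $s\in[0,r]$ is therefore continuous in $y$.

(ii) Let $a=x-re$, $b=x+re$ and $\delta=2r\Delta_f(x,e,r)=f(a)+2r-f(b)\ge0$.
Define
\[
g(y)=\min\{f(y),\ f(a)-\delta+\norm{y-a}\},\qquad y\in Q.
\]
Then $g\in X$ and $f-\delta\le g\le f$. Moreover $g(a)=f(a)-\delta$ and
$g(b)=f(b)$, so $g(b)-g(a)=2r$.

(iii) For $y\in\R^d$ and $s>0$, the Lipschitz condition gives
\begin{align*}
f(x+y)-f(x)&\le\bigl(f(x-se)+\norm{se+y}\bigr)-\bigl(f(x+se)-s\bigr),\\
f(x+y)-f(x)&\ge\bigl(f(x+se)-\norm{se-y}\bigr)-\bigl(f(x-se)+s\bigr).
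\end{align*}
The inequality $t\le(t^2+s^2)/(2s)$ shows that
$\norm{se\pm y}\le s\pm\sk{e}{y}+\norm{y}^2/(2s)$. Hence
\[
\abs{f(x+y)-f(x)-\sk{e}{y}}\le\frac{\norm{y}^2}{2s}+2s\Delta_f(x,e,s).
\]
Given $\eps>0$, take $s=\norm{y}/\eps$. The right-hand side is then at most
$\eps\norm{y}$ for all sufficiently small $y\ne0$.
\end{proof}

The next lemma passes from one scale to all smaller scales. Note that $z$ and
$r$ are chosen before $f$.

\begin{lemma}\label{lem:key}
Let $F\subseteq\R^d$ be closed, $e\in T(F)$ and $\eps>0$. Then there are
$z\in F$ and $\rho>0$ such that, for all $r\in(0,\rho)$ and all $f\in X$,
\[
\Delta_f(z,e,2r)<\eps/30\quad\Longrightarrow\quad
\Delta_f^*(x,e,r)<\eps\ \text{ for some }x\in F.
\]
\end{lemma}

\begin{proof}
Let $\theta=\eps/30$, let $\gamma$ be as in Definition~\ref{def:T} with
$\gamma'(0)=e$, and put $z=\gamma(0)$. Choose $\rho$ so that for every
$r\in(0,\rho)$ the curve $\gamma$ is defined on $I=[-2r,2r]$ and
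\begin{equation}\label{eq:arc}
\norm{\gamma'-e}\le\theta\ \text{ on }I,\qquad
\leb\bigl(\gamma^{-1}(F)\cap[-r,r]\bigr)>r.
\end{equation}
Fix such an $r$, and $f\in X$ with $\Delta_f(z,e,2r)<\theta$. Let
$\varphi=1-(f\circ\gamma)'$ on $I$ and $\varphi=0$ elsewhere. As
$f\circ\gamma$ is $1$-Lipschitz, $\varphi\ge0$ almost everywhere. Whenever
$[t-s,t+s]\subseteq I$, the points $\gamma(t\pm s)$ are within $\theta s$ of
$\gamma(t)\pm se$, and so
\begin{equation}\label{eq:average}
\abs{\Delta_f(\gamma(t),e,s)-\frac1{2s}\int_{t-s}^{t+s}\varphi}\le\theta.
\end{equation}
Taking $t=0$ and $s=2r$, we get $\int\varphi\le8r\theta$. Thus
$\leb(\{M\varphi>24\theta\})\le r$ by (T2). By~\eqref{eq:arc} there is
$t\in[-r,r]$ with $x:=\gamma(t)\in F$ and $M\varphi(t)\le24\theta$. Now
\eqref{eq:average} applies to this $t$ and every $s\in(0,r]$, and it gives
$\Delta_f^*(x,e,r)\le25\theta<\eps$.
\end{proof}

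\section{Typical differentiability in non-coverable sets}\label{sec:game}

In this section we prove Theorem~\ref{thm:diff}. Fix an analytic set
$A\subseteq(0,1)^d$ which is not coverable. The following two lemmata provide
Player~II with arcs, and with control of their directions.

\begin{lemma}\label{lem:kernel}
There are a non-empty complete metric space $Z$ and a continuous mapping
$\pi\colon Z\to A$ such that $T\bigl(\overline{\pi(W)}\bigr)\ne\emptyset$ for
every non-empty open $W\subseteq Z$, the closure being taken in $\R^d$.
\end{lemma}

\begin{proof}
Write $A=\pi(Y)$ with $Y$ a complete separable metric space and $\pi$
continuous. Let $N$ be the union of all open subsets of $Y$ with coverable
image. Countably many of these sets already cover $N$, so $\pi(N)$ is
coverable. Hence the closed set $Z=Y\setminus N$ is non-empty. Let
$W=G\cap Z\ne\emptyset$ with $G$ open in $Y$. Then $\pi(G)$ is not coverable,
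and $\pi(G)\subseteq\pi(N)\cup\overline{\pi(W)}$. So $\overline{\pi(W)}$ is not
purely unrectifiable, and Lemma~\ref{lem:pu} applies.
\end{proof}

\paragraph{Notation.}
For non-empty open $W\subseteq Z$ write $F_W=\overline{\pi(W)}$. Call $W$
\emph{$\eps$-stable} if for every $e\in T(F_W)$ and every non-empty open
$W'\subseteq W$ there is $e'\in T(F_{W'})$ with $\norm{e'-e}\le\eps$.

\begin{lemma}\label{lem:stable}
For each $\eps>0$, every non-empty open $B\subseteq Z$ contains an
$\eps$-stable set.
\end{lemma}

\begin{proof}
Cover $\Sph$ by finitely many sets $C_i$ of diameter at most $\eps$. Among the
non-empty open sets $W\subseteq B$, choose one for which $T(F_W)$ meets the
fewest $C_i$. If $W'\subseteq W$ is non-empty and open, then
$T(F_{W'})\subseteq T(F_W)$. By minimality, these two sets meet exactly the
same $C_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:diff}]
We describe a strategy for Player~II in the game (T1). Let $\eps_n=2^{2-n}$.
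Along with her move $V_n$, she chooses an $\eps_n$-stable set $W_n\subseteq Z$,
a direction $e_n\in T(F_{W_n})$ and a number $r_n>0$ such that
\begin{equation}\label{eq:inv}
\text{for each $f\in V_n$ there is $x\in F_{W_n}\cap(0,1)^d$ with
$\Delta_f^*(x,e_n,r_n)<\eps_n$.}
\end{equation}
To start, take $V_0=X$, $W_0=Z$, $r_0=1$ and any $e_0\in T(F_Z)$. These satisfy
all the requirements, by Lemma~\ref{lem:kernel} and because $\eps_0>2$.

\medskip\noindent\emph{The strategy.}
Let $n\ge0$ and suppose that Player~I has played $U_{n+1}\subseteq V_n$. Pick
$f_n\in U_{n+1}$ which is $C^1$ on $(0,1)^d$. The set
\[
O_n=\{x\in(0,1)^d\colon\Delta^*_{f_n}(x,e_n,r_n)<\eps_n\}
\]
is open by Lemma~\ref{lem:basic}(i). By~\eqref{eq:inv} it meets
$\overline{\pi(W_n)}$, so it meets $\pi(W_n)$. Apply Lemma~\ref{lem:stable} to
a small ball around a point of $W_n\cap\pi^{-1}(O_n)$. This gives an
$\eps_{n+1}$-stable set $W_{n+1}$ with
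\begin{equation}\label{eq:W}
\overline{W_{n+1}}\subseteq W_n,\qquad
\diam W_{n+1}\le\eps_{n+1},\qquad
F_{W_{n+1}}\subseteq O_n.
\end{equation}
Since $W_n$ is $\eps_n$-stable, there is $e_{n+1}\in T(F_{W_{n+1}})$ with
\begin{equation}\label{eq:e}
\norm{e_{n+1}-e_n}\le\eps_n.
\end{equation}
Lemma~\ref{lem:key}, applied to $F_{W_{n+1}}$, $e_{n+1}$ and $\eps_{n+1}$,
provides $z\in F_{W_{n+1}}\subseteq O_n$ and $\rho>0$. Choose a positive
$r_{n+1}<\min\{\rho,r_n/2\}$ so small that $z\pm2r_{n+1}e_{n+1}\in Q$ and that
the ball in $X$ with centre $f_n$ and radius $9\eps_nr_{n+1}$ lies in
$U_{n+1}$. Player~II plays
\[
V_{n+1}=\bigl\{f\in X\colon\inorm{f-f_n}<9\eps_nr_{n+1}\ \text{ and }\
\Delta_f(z,e_{n+1},2r_{n+1})<\eps_{n+1}/30\bigr\}.
\]
This is an open subset of $U_{n+1}$, and Lemma~\ref{lem:key}
gives~\eqref{eq:inv} for $n+1$. It remains to see that $V_{n+1}\ne\emptyset$.
As $z\in O_n$ and $2r_{n+1}<r_n$, \eqref{eq:stab} and~\eqref{eq:e} imply
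$\Delta_{f_n}(z,e_{n+1},2r_{n+1})<2\eps_n$. Lemma~\ref{lem:basic}(ii) then
yields $g\in X$ with $\Delta_g(z,e_{n+1},2r_{n+1})=0$ and
$\inorm{g-f_n}\le8\eps_nr_{n+1}$. Thus $g\in V_{n+1}$.

\medskip\noindent\emph{The outcome.}
Let $f\in\bigcap_nV_n$. By~\eqref{eq:W} and the completeness of $Z$, there is
$w\in\bigcap_nW_n$. The point $x=\pi(w)$ belongs to $A$ and to every $O_n$.
By~\eqref{eq:e}, the vectors $e_n$ converge to some $e\in\Sph$, and
$\norm{e-e_n}\le2\eps_n$. For $s\in[r_{n+1},r_n]$ we use~\eqref{eq:stab},
$x\in O_n$ and $f\in V_{n+1}$ to obtain
\[
\Delta_f(x,e,s)
\le\Delta_{f_n}(x,e_n,s)+\norm{e-e_n}+\frac{\inorm{f-f_n}}{r_{n+1}}
\le\eps_n+2\eps_n+9\eps_n.
\]
Since $r_n\searrow0$, it follows that $\Delta_f(x,e,s)\to0$ as $s\searrow0$. By
Lemma~\ref{lem:basic}(iii), $f$ is differentiable at $x\in A$ and its gradient
there is the unit vector $e$. The theorem now follows from (T1).
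\end{proof}

\section{Typical non-differentiability in coverable sets}\label{sec:nondiff}

In this section we prove Theorem~\ref{thm:nondiff}. The one step of substance
is to prescribe the gradient approximately near a compact purely unrectifiable
set, without leaving $X$.

\begin{lemma}\label{lem:approx}
Let $K\subseteq Q$ be non-empty, compact and purely unrectifiable, and let
$e\in\R^d$ and $\eta>0$ satisfy $\norm{e}+\eta\le1$. Then every $f\in X$ is the
uniform limit of functions $g_k\in X$ such that
\begin{equation}\label{eq:flat}
\abs{g_k(y)-g_k(x)-\sk{e}{y-x}}\le\eta\norm{y-x}
\quad\text{if }x\in K,\ y\in Q,\ \norm{y-x}\le1/k.
\end{equation}
\end{lemma}

\begin{proof}
Put $h=f-\sk{e}{\cdot}$ on $Q$ and $p(v)=\norm{v}-\sk{e}{v}$ for $v\in\R^d$.
Then
\[
p(v)\ge\eta\norm{v}\qquad\text{and}\qquad h(y)-h(x)\le p(y-x).
\]
Let $K_k=\{x\colon\dist(x,K)\le1/k\}$. By a \emph{path} we mean a polygonal
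path $\gamma\colon[0,1]\to Q$ of constant, possibly zero, speed. Define
\begin{align*}
c_k(\gamma)&=\int_{\gamma^{-1}(K_k)}\eta\norm{\gamma'}
+\int_{[0,1]\setminus\gamma^{-1}(K_k)}p(\gamma'),\\
u_k(x)&=\inf\{h(\gamma(0))+c_k(\gamma)\colon
\gamma\text{ is a path with }\gamma(1)=x\}.
\end{align*}
Since $c_k\ge0$ and constant paths are allowed, $\min h\le u_k\le h$. Since the
sets $K_k$ decrease, $u_k\le u_{k+1}$.

Both integrands are positively homogeneous in $\gamma'$, so $c_k$ is additive
under concatenation of paths. Appending the segment $[x,y]$ to a path ending
at $x$ shows that $u_k(y)-u_k(x)\le p(y-x)$ for all $x,y\in Q$, and that
$\abs{u_k(y)-u_k(x)}\le\eta\norm{y-x}$ if $[x,y]\subseteq K_k$. Therefore
$g_k=u_k+\sk{e}{\cdot}$ belongs to $X$ and satisfies~\eqref{eq:flat}. Pointwise
convergence in $X$ is uniform, so it remains to show that
$\lim_ku_k(x)\ge h(x)$ for each $x\in Q$.

Choose paths $\gamma_k$ ending at $x$ with
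$h(\gamma_k(0))+c_k(\gamma_k)\le u_k(x)+1/k$. Their speeds are at most
$c_k(\gamma_k)/\eta\le(2\inorm{h}+1)/\eta$. So a subsequence converges
uniformly to a Lipschitz mapping $\gamma\colon[0,1]\to Q$ with $\gamma(1)=x$.
Let $J$ be a finite union of disjoint closed intervals $[a_i,b_i]$ contained in
the open set $\Omega=(0,1)\setminus\gamma^{-1}(K)$. For all large $k$ in the
subsequence, $\gamma_k(J)$ misses $K_k$, and then
\[
c_k(\gamma_k)\ge\int_Jp(\gamma_k')
\ge\sum_ip\bigl(\gamma_k(b_i)-\gamma_k(a_i)\bigr)
\ge\sum_i\bigl(h(\gamma_k(b_i))-h(\gamma_k(a_i))\bigr).
\]
Passing to the limit, we get
\[
\lim_ku_k(x)\ge h(\gamma(0))+\int_J(h\circ\gamma)'.
\]
Now let $J$ increase to $\Omega$. By Lemma~\ref{lem:pu}, almost everywhere on
$[0,1]\setminus\Omega$ we have $\gamma'=0$, and hence $(h\circ\gamma)'=0$. So
the right-hand side tends to $h(\gamma(0))+\int_0^1(h\circ\gamma)'=h(x)$.
\end{proof}

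\begin{proof}[Proof of Theorem~\ref{thm:nondiff}]
Cover $A$ by a countable family $\mathcal K$ of non-empty compact purely
unrectifiable subsets of $(0,1)^d$. Let $K\in\mathcal K$, $e\in\mathbb Q^d$ and
$\eta\in\mathbb Q$ with $0<\eta\le1-\norm{e}$. Denote by $S(K,e,\eta)$ the set
of $f\in X$ such that, for some $r\in(0,\eta)$,
\[
\max_{x\in K,\ \norm{y}\le r}\abs{f(x+y)-f(x)-\sk{e}{y}}<2\eta r.
\]
This set is open. It is also dense, because the functions $g_k$ of
Lemma~\ref{lem:approx} belong to it, with $r=1/k$, once
$1/k<\min\{\eta,\dist(K,\partial Q)\}$. Thus a typical $f$ lies in all of the
countably many sets $S(K,e,\eta)$.

Fix such an $f$, a point $x\in A$ and $v\in\Sph$. Taking $K\ni x$ and $y=rv$,
and letting $\eta\to0$, we find that $\sk{e}{v}\in\mathcal Df(x,v)$ for every
$e\in\mathbb Q^d$ with $\norm{e}<1$. These numbers are dense in $[-1,1]$, so
$\mathcal Df(x,v)=[-1,1]$.
\end{proof}

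\section{Comparison with earlier proofs}\label{sec:comparison}

In~\cite{DM}, Theorem~\ref{thm:diff} is proved in three stages. Solecki's
covering theorem~\cite{S} gives a closed set in which $A$ is residual and no
portion of which is purely unrectifiable. An infinite sequence of curve
modifications then gives a limit curve with suitable points of
differentiability \cite[Section~4]{DM}. Finally, a Banach--Mazur game is played
along this curve, in which the gradients of consecutive piecewise conical
functions are compared \cite[Section~3]{DM}.

Several of our ingredients come from that paper and its predecessors. Playing
the game with functions of nearly maximal slope goes back to Preiss and
Ti\v{s}er~\cite{PT}. Cones and a maximal inequality both appear
in~\cite[Lemmata~3.10 and~3.13]{DM}. Lemma~\ref{lem:basic}(iii) is
Fitzpatrick's criterion~\cite{F}, which~\cite{DM} uses for the same purpose.
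Merlo~\cite{M} already selects a convergent sequence of directions during the
game, and Lemma~\ref{lem:stable} is akin to the arguments with finite covers of
the sphere in~\cite{M} and~\cite[Section~4]{DM}. Lemma~\ref{lem:kernel} is the
routine preliminary reduction behind covering theorems such as Solecki's.
Choosing the sets $W_n$ alongside the moves is a form of the unfolding
technique of~\cite[Section~21]{K}.

What is new is the induction hypothesis~\eqref{eq:inv}, which
Lemma~\ref{lem:key} secures through one inequality between two values of $f$.
It holds for every function in $V_n$, so Player~II may continue from an
arbitrary smooth one, and no gradients have to be compared. It mentions no
curve, so the arcs used in different rounds need not meet, and no limit curve
has to be built. It also allows the closed set to shrink from round to round,
which removes the need for Solecki's theorem. The existence of the limit curve,
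\cite[Theorem~2.11]{DM}, is of independent interest and is not reproved here.
We also note that Remarks~2.9 and~3.18 of~\cite{DM}, which assert
differentiability at residually many points, are not part of the theorem; they
were retracted and disproved in~\cite{DM2}.

Theorem~\ref{thm:nondiff} is implicit in~\cite{M}. In~\cite{DM} it is deduced
from an approximation lemma of Maleva and Preiss~\cite{MP}, together with the
fact that compact purely unrectifiable sets are uniformly purely unrectifiable.
A stronger, vector-valued version is proved in~\cite{DM2}. The method of
Lemma~\ref{lem:approx}, optimising over paths and then applying the
Arzel\`a--Ascoli Theorem, is known. It derives from the width functions of
Alberti, Cs\"ornyei and Preiss~\cite{ACP}, see also~\cite{AM}, and our version
is closest to those of Bate~\cite[Section~3]{B} and of Aliaga, Gartland,
Petitjean and Proch\'azka~\cite[Section~2]{AGPP}. Building both $f$ and $e$
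into the infimum gives the prescribed slope and the Lipschitz constant at most
$1$ in a single step, with no width estimates or gluing.

\end{document}
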